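\documentclass[envcountsame,envcountsect,11pt,a4paper]{llncs}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb}
\spnewtheorem*{Proof}{Proof}{\itshape}{\rmfamily}
\renewenvironment{proof}{\begin{Proof}}{\qed\end{Proof}}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\cl}{cl}
\title{Graph Isomorphism with Finitely Many\\ Forbidden Induced Minors: A Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every finite set $\cH$ of graphs, {\sc Graph Isomorphism} on the graphs with no induced minor in $\cH$ is either solvable in polynomial time or GI-complete. Such a dichotomy was previously known for a single forbidden induced minor. We also describe the boundary. The problem is GI-complete if the class contains the subdivisions of all bipartite graphs of large girth, modified according to one fixed pattern of complementations. In every other case it is solved by a polynomial-time algorithm that combines spectral refinement with permutation group methods.
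\end{abstract}

\section{Introduction}

{\sc Graph Isomorphism} is one of the few natural problems in NP that may lie strictly between P and the NP-complete problems. It is solvable in quasipolynomial time~\cite{Babai}, and a bound of $n^{O(\log n)}$ has recently been announced~\cite{HJ}. On the graph classes that have been studied, the problem has regularly turned out to be either polynomial-time solvable or GI-complete, that is, as hard as the general problem. It is natural to ask whether a class described by finitely many obstructions can behave in any other way.

{\it Related work.} The answer depends on the containment relation. Forbidding a minor~\cite{Pon} or a topological minor~\cite{GM} always gives a polynomial-time algorithm. Otachi and Schweitzer~\cite{OS} proved a dichotomy for finitely many forbidden subgraphs. They also showed that infinitely many can define a class of intermediate complexity, unless {\sc Graph Isomorphism} is in P. For induced subgraphs, Schweitzer~\cite{Sch} conjectured a dichotomy for all finite sets; for one and two forbidden graphs see~\cite{BC,KS,Sch,Bonamy}.

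A graph is an \emph{induced minor} of $G$ if it arises from $G$ by deleting vertices and contracting edges. Extending work of Ponomarenko~\cite{Pon}, Belmonte, Otachi and Schweitzer~\cite{BOS} settled the case of one forbidden induced minor $H$. The problem is polynomial-time solvable if $H$ is complete or an induced subgraph of the gem or of co-$(P_3\cup 2K_1)$, and it is GI-complete otherwise. Their algorithms rest on structure theorems for these particular graphs. To our knowledge, no dichotomy has been published even for two forbidden induced minors.

{\it Our results.} We settle the question for all finite sets. A \emph{template} $\Pi$ consists of \emph{layers} $0,\dots,\ell$, a symmetric relation on the layers, and a type, \emph{star} or \emph{clique}, for each of its two ends. Related layers are called \emph{linked}, and a layer may be linked to itself. If $\ell=0$, both ends have type clique.

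Let $X$ be a bipartite graph with a left and a right side. The graph $D(\Pi,X)$ has a path $e_0\dots e_\ell$, called a \emph{leg}, for every edge $e$ of $X$. For each left vertex of $X$, the vertices $e_0$ of its incident edges are identified (star) or made pairwise adjacent (clique). The result is called a \emph{center}. The same is done on the right with the vertices $e_\ell$. The graph $F(\Pi,X)$ arises from $D(\Pi,X)$ by complementing the adjacency of all pairs of vertices whose layers are linked. A class \emph{contains a template family} if, for some $\Pi$ and $g$, it contains $F(\Pi,X)$ for all $X$ of girth greater than $g$.

\begin{theorem}\label{thm:main}
Let $\cH$ be a finite set of graphs, and let $\cK$ be the class of graphs with no induced minor in $\cH$. If $\cK$ contains a template family, then {\sc Graph Isomorphism} on $\cK$ is GI-complete. Otherwise it is solvable in polynomial time.
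\end{theorem}

Templates with $\ell=2$ and star ends give the standard reductions to bipartite, split and co-bipartite graphs. The last two are used in~\cite{BOS}, and the remaining reduction there is essentially a template with clique ends in which all layers are linked. Every template family has arbitrarily large clique minors, so Theorem~\ref{thm:main} also contains Ponomarenko's theorem on excluded minors. The exponent of our algorithm depends on $\cH$. We do not give a procedure that decides from $\cH$ which case holds.

The algorithm refines a vertex coloring until any two color classes are almost complete or almost anticomplete to each other, and then complements the dense pairs. If the result is disconnected, it recurses. Otherwise it individualizes each vertex in turn and keeps the information common to all the resulting colorings. We show that if nothing useful is common to them, then $\cK$ contains a template family. The main difficulty is that induced minors are not local. For example, every graph of large girth is locally planar, so it is not enough to find all small pieces of a template in the input graph. We show that a shortest template contains a forbidden graph only in a special way, and that such an occurrence can be transferred to the input graph.

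Several ideas come from earlier work. Splitting color classes along eigenspaces of small dimension follows Evdokimov and Ponomarenko~\cite{EP} and Neuen's recent algorithm for tournaments~\cite{Neuen26}. Decomposing along closures of single vertices follows~\cite{GNW,Neuen22}, and the complementation step follows~\cite{GN}. Templates resemble the simple path encodings of~\cite{Sch} and the flipped subdivisions of~\cite{DEMMPT}. Our amalgams are a finite version of the generic amalgams of stability theory; compare~\cite{BS}. Further credit is given where it applies.

{\it Structure of the paper.} We first collect known tools (Section~\ref{sec:basic}) and study templates (Section~\ref{sec:templates}). We then introduce the colorings used by the algorithm (Section~\ref{sec:closed}) and prove the structure theorem about them (Section~\ref{sec:structure}). Finally we give the algorithm (Section~\ref{sec:algorithm}).

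\paragraph{Notation.} Graphs are finite and simple. Two vertex sets \emph{touch} if they intersect or are joined by an edge. We write $A$ for the adjacency matrix of the graph under discussion and $I$ for the identity matrix. Throughout, $\cH$ and $\cK$ are as in Theorem~\ref{thm:main}. We may assume $\cH\neq\emptyset$, and we let $h$ be the largest order of a graph in $\cH$.

\section{Basic observations}\label{sec:basic}

This section recalls what we need about induced minors, set systems and permutation groups.

\subsection{Models}

A \emph{model} of $H$ in $G$ consists of disjoint connected \emph{branch sets}, one for each vertex of $H$, two of which are adjacent exactly if the corresponding vertices are. Vertices in different, non-adjacent branch sets are \emph{enemies}. Fix a \emph{contact edge} for each edge of $H$. In each branch set, keep only a root and shortest paths from it to the contact edges. This gives the following.

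\begin{observation}\label{obs:model}
If $H\in\cH$ is an induced minor of $G$, then it has a model that is the union of at most $h^2$ induced paths, called \emph{strands}, each lying in one branch set.
\end{observation}

The edges of the strands and the contact edges are the \emph{needed} edges. A model remains a model under any change of the graph that keeps the needed edges and keeps enemies non-adjacent.

\subsection{VC dimension}

\begin{theorem}[\cite{BLLPT}]\label{thm:vc}
Suppose a hereditary class omits some bipartite graph, some split graph and some co-bipartite graph. Then the families of vertex neighborhoods of its graphs have bounded VC dimension.
\end{theorem}

The source uses closed neighborhoods. The version for open neighborhoods follows by the Sauer--Shelah lemma, which is part (a) below.

\begin{theorem}[\cite{Haussler,HLW}]\label{thm:haussler}
Let $\cF$ be a family of subsets of an $n$-element set, of VC dimension at most $d$.
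\begin{enumerate}
\item[(a)] $|\cF|\le(n+1)^d$.
\item[(b)] For $\varepsilon>0$ there are at most $N(d,\varepsilon)$ members of $\cF$ such that every member differs from one of them in at most $\varepsilon n$ elements.
\item[(c)] The graph on $\cF$ that joins sets differing in exactly one element has an orientation with out-degrees at most $d$.
\end{enumerate}
\end{theorem}

\subsection{Permutation groups}

Call a finite group \emph{$t$-bounded} if its non-abelian composition factors have order at most $t$. This property passes to subgroups, quotients and extensions. A \emph{$t$-bounded coset} is either empty or a set of bijections $X\to X'$ that forms a coset of such a group. Groups are given by generators, and we use the standard algorithms~\cite{Seress}. We need three facts.
\begin{itemize}
\item For every $k$ there is $t$ such that all finite subgroups of $\mathrm{GL}_k(\mathbb C)$ are $t$-bounded. This follows from Jordan's theorem that they have abelian normal subgroups of bounded index.
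\item For fixed $t$, a primitive $t$-bounded group of degree $m$ has order $m^{O(1)}$~\cite{BCP}.
\item For fixed $t$, given labelings of $X$ and $X'$, the label-preserving elements of a $t$-bounded coset can be computed in polynomial time (string isomorphism,~\cite{Luks82,Luks93,BCP}).
\end{itemize}

The next lemma is a version of results of Miller~\cite{Miller} and of Schweitzer and Wiebking~\cite{SW}. We prove the form that we use.

\begin{lemma}\label{lem:transport}
Fix $t$. Let $\Theta$ be a permutation group on a set $L$. Let $S$ and $S'$ be multisets of $\Theta$-orbits of functions $X\to L$ and $X'\to L$, given by representatives. For a $t$-bounded coset $\Delta$ of bijections $X\to X'$, the coset $\{\delta\in\Delta: S'\circ\delta=S\}$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Two orbits can be compared by a pointwise transporter computation in $\Theta$. Composing $S'$ with a coset representative, we may always assume that $\Delta$ is a group on $X$. We solve a more general task. Let $C,W\subseteq X$ be disjoint and $\Delta$-invariant, and suppose all $\delta\in\Delta$ satisfy $(S'\circ\delta)|_C=S|_C$. We must find those that satisfy this equation on $C\cup W$.

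Suppose $W=\{x\}$. An orbit of functions on $C$ has at most $|L|$ extensions to $C\cup\{x\}$, since each extension contains a function that agrees with a fixed representative on $C$. Hence $\Delta$ acts on the at most $|S||L|$ extensions of members of $S|_C$, and the task is string isomorphism for this action.

If $\Delta$ is intransitive on $W$, we treat the orbits one after another, adding each to $C$. Otherwise take a system of $m\geq2$ blocks on which $\Delta$ acts primitively. For each of the $m^{O(1)}$ cosets of the kernel we treat the blocks one after another, and we return the union of the results. The total number of calls is $|W|^{O(1)}$.
\end{proof}

\section{The intractable cases}\label{sec:templates}

We first prove the hardness half of Theorem~\ref{thm:main}. We then give a sufficient condition for $\cK$ to contain a template family.

Write $D=D(\Pi,X)$ and $F=F(\Pi,X)$. Two vertices are linked if their layers are. The \emph{row} of a layer, or of a vertex in it, is the set of layers linked to it. An edge of $D$ is \emph{real} if its ends are not linked, and \emph{reversed} otherwise. An edge of $F$ that is not in $D$ is \emph{generic}. So each edge of $F$ is real or generic.

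\subsection{Hardness}

\begin{lemma}\label{lem:hard}
If $\cK$ contains a template family, then {\sc Graph Isomorphism} on $\cK$ is GI-complete.
\end{lemma}
\begin{proof}
The problem is GI-complete for graphs of minimum degree at least 3 with equal numbers of edges~\cite{BC}. Fix an even $L\ge\max(30,g)$. Given such a graph $Y$ with $m$ edges, obtain $X$ by replacing each edge by a path of length $L$, with the original vertices on the left. Then $F\in\cK$, and isomorphic graphs $Y$ give isomorphic graphs $F$.

It remains to recover $Y$ from $F$ and $m$. Every layer has at least $14m$ vertices, and $D$ has maximum degree at most $m$. So the neighborhoods in $F$ of two vertices differ in at most $2m+2$ vertices if their rows are equal, and in at least $12m-2$ otherwise. This determines the partition by rows. Two of its parts, equal or not, are linked exactly if most pairs between them are adjacent. This determines $D$. Contracting the edges of $D$ that lie in triangles and suppressing the vertices of degree 2 gives $Y$.
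\end{proof}

\subsection{Induced paths}

The first seven and the last seven layers are \emph{outer}, and the others are \emph{inner}. A template is \emph{reduced} if
\begin{itemize}
\item some two layers, equal or not, are linked,
\item the ends of every real edge between inner layers have equal rows, and
\item no leg has three consecutive real edges between inner layers.
\end{itemize}

\begin{lemma}\label{lem:paths}
There is an absolute constant $c_0$ with the following property. If $\Pi$ is reduced and $X$ has girth greater than $100$, then every induced path $S$ of $F$ has at most $c_0$ outer vertices and at most $c_0$ vertices with any given row.
\end{lemma}
\begin{proof}
A \emph{run} is a maximal subpath of $S$ with only real edges. We claim that a run has at most 68 vertices. Otherwise consider its first 69. A chord of this path in $D$ would lie in a clique center together with an edge of the path. It would then be real, which is impossible as $S$ is induced. So no two of the 69 vertices are linked. A real path within a leg has at most 17 vertices, so our path contains three consecutive complete legs. It therefore has two vertices in every layer, and no layers are linked. This contradicts that $\Pi$ is reduced.

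Next, at most nine vertices with a given row are incident with a generic edge of $S$. Otherwise there are four, $x_1,\dots,x_4$, at pairwise distance at least 3 on $S$, with generic edges $x_iu_i$. For $j\ne i$ the vertices $u_i$ and $x_j$ are linked and non-adjacent in $F$, hence adjacent in $D$. The 4-cycles $u_1x_3u_2x_4$ and $u_2x_1u_3x_4$ of $D$ lie in clique centers. These share two vertices and so coincide. Thus $u_1x_1$ is an edge of $D$, a contradiction.

If $S$ is not a single run, then each run has an end on a generic edge. A run with an outer vertex lies in the first 75 or the last 75 layers, so there are at most $1350$ such runs. Every other run has a constant row, and there are at most nine of them for each row.
\end{proof}

\subsection{Shortening a template}

A \emph{configuration} for $\Pi$ is a disjoint union of connected induced subgraphs of graphs $D(\Pi,T)$, where $T$ is a tree. Its \emph{flip} arises by complementing all linked pairs. The flip is an induced subgraph of $F(\Pi,X)$ for a forest $X$. A configuration is \emph{light} if its components have at most $c$ vertices, where $c\ge100$ is a constant that depends only on $h$ and is fixed in the next proof. Call $\Pi$ \emph{safe} if it is reduced and the flips of all its light configurations belong to $\cK$.

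\begin{lemma}\label{lem:shorten}
If there is a safe template, then $\cK$ contains a template family.
\end{lemma}
\begin{proof}
Let $\Pi$ be a safe template with the fewest layers, and let $X$ have girth greater than $2c$. Suppose that $F$ has a model of some $H\in\cH$, chosen as in Observation~\ref{obs:model}. Call an edge of $D$ \emph{essential} if it is real and needed, or reversed and joins enemies. Consider the graph formed by the vertices of the model and the essential edges.

Suppose its components have at most $c$ vertices. The disjoint union of the subgraphs of $D$ that they induce is then a light configuration. Needed edges between different components are generic, and enemies in different components are not linked. So the flip contains a model of $H$, contradicting safety.

Hence some component has more than $c$ vertices. Remove from it the outer vertices and the ends of contact edges. By Lemma~\ref{lem:paths} these are at most $h^2(c_0+2)$ vertices, and each has at most two inner neighbors in $D$. The rest consists of paths within legs. We choose $c$ so large that one of these paths, $W$, has at least $h^2(c_0+10)$ vertices.

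All edges of $W$ are reversed. Otherwise, as $\Pi$ is reduced, $W$ has a reversed edge $ax$ next to a real edge $xx'$. Then $x'$ is in the branch set of $x$ and has the same row. So $x'$ is adjacent in $F$ to its enemy $a$, which is impossible.

Some strand $S$ contains at least $c_0+10$ vertices of $W$, and it has at most $c_0$ outer vertices. So $S$ has a subpath $S'$ with only inner vertices that meets $W$ exactly in its two ends $x\neq x'$, neither of which is among the first two or last two vertices of $W$. Let $x$ be to the left of $x'$. Let $a$ be the left neighbor of $x$ on $W$, and $b$ the right neighbor of $x'$. Let $Z$ be the set of layers met by $S'$.

The vertex $a$ is an enemy of all vertices of $S'$. So a vertex of $S'$ linked to $a$ is a neighbor of $a$ in $D$, lies on $W$, and must be $x$. Likewise $x'$ is the only vertex of $S'$ linked to $b$. The first edge of $S'$ is generic, and its real edges join equal rows. Hence $Z$ is connected under the link relation.

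Form a template $\Pi'$ by replacing the layers from that of $x$ to that of $x'$ by one new layer. Link the new layer to itself and to every layer linked to a member of $Z$. Its two incident edges on a leg are reversed, and equal rows stay equal. So $\Pi'$ is reduced and has fewer layers than $\Pi$.

Take a light configuration for $\Pi'$. Replace each vertex $z$ of the new layer by a set with one vertex in each layer of $Z$. The vertex in the layer of $x$ takes over the edge from $z$ to the left, if there is one. The vertex in the layer of $x'$ takes over the edge to the right, and the others are isolated. The result is a light configuration for $\Pi$. In its flip the new sets are connected, and contracting them gives the flip of the original configuration. So $\Pi'$ is safe, a contradiction.
\end{proof}

\section{Closed systems}\label{sec:closed}

From now on we assume that $\cK$ contains no template family. Then $\cK$ omits a bipartite, a split and a co-bipartite graph, and Theorem~\ref{thm:vc} gives a bound $d\geq1$ on the VC dimension. Put $r=\max(d+1,10c)$. Let $\eta>0$ be sufficiently small in terms of $h$, $d$ and $r$. Every requirement on $\eta$ will say that a number bounded in these terms, multiplied by $\eta$, is less than 1. Put $\kappa=\lceil\max(4N(d,\eta/2),\eta^{-2})\rceil$.

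\subsection{Definitions and first properties}

Let $G\in\cK$ have vertex set $V$. Let $\cF$ be the family of all $Y\subseteq V$ such that on every set of at most $r$ vertices, $Y$ agrees with the neighborhood of some vertex. As $r>d$, this family has VC dimension at most $d$. It therefore has polynomial size, and it can be listed by extending its members one vertex at a time. Since $r\eta<1$, it has the following property.
\begin{itemize}
\item[(M)] Let $Y\subseteq V$. If a random member of $\cF$, under some distribution, differs from $Y$ at each given vertex with probability at most $\eta$, then $Y\in\cF$.
\end{itemize}

Put $\Omega=V\sqcup\cF$. A \emph{system} $\cS$ consists of a partition of $\Omega^j$ into \emph{classes} for each $j\le r$. Let $\cS_j$ be the set of complex functions on $\Omega^j$ that are constant on classes. We require that these sets
\begin{itemize}
\item contain the indicator functions of $V$, equality, adjacency and membership,
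\item are closed under permuting, identifying and adding variables, and
\item are closed under summing over a variable.
\end{itemize}
Consequently $\cS_2$ is closed under matrix products, and every relation in $\cS_2$ is biregular between any two classes. Each entry of a uniformly random tuple from a class is uniform in its own class. For every partition of $V$, the $r$-dimensional Weisfeiler--Leman algorithm on $\Omega$ computes in polynomial time a system in which the parts are unions of classes~\cite{CFI}. Intersecting the sets $\cS_j$ of two systems gives a system, whose partitions are the finest common coarsenings.

A system is \emph{closed} if, for every class $B\subseteq V$, every matrix in $\cS_2$ that is supported on $B\times B$ and has rank at most $\kappa$ is constant on $B\times B$. A set $Y\subseteq V$ is \emph{decided} by $\cS$ if its density in each class $B\subseteq V$ is at most $\eta$ or at least $1-\eta$. A \emph{partial equivalence} is an equivalence relation on a subset of $V$, viewed as a $0/1$ matrix. Its equivalence classes are called \emph{blocks}.

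\begin{lemma}\label{lem:closed}
Let $\cS$ be a closed system.
\begin{enumerate}
\item[(a)] The intersection of $\cS$ with another closed system is closed.
\item[(b)] Every member of $\cF$ is decided by $\cS$.
\item[(c)] A block of a partial equivalence in $\cS_2$ is either a union of classes or has density at most $1/\kappa$ in every class.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $M$ be a matrix of rank at most $\kappa$ in the intersection, supported on $B\times B$. On every class of either system, $MM^*$ is constant, so the rows of $M$ indexed by that class are equal. Hence all rows indexed by $B$ are equal. The column sums are equal too, so $M$ is constant.

(b) Suppose a member of $\cF$ has density $p\in(\eta,1-\eta)$ in $B$, and let $O$ be its class. Let $M$ be the $O\times B$ membership matrix with $p$ subtracted from every entry. Its rows have sum 0 and squared norm $s=p(1-p)|B|\ge\eta|B|/2$. Put $N=N(d,\eta/2)$. By Theorem~\ref{thm:haussler}(b), at least $|O|/N$ rows differ from one fixed row in at most $\eta|B|/2$ places. Their inner products with that row are at least $s/2$. So $M^{\mathsf T}M$ has largest eigenvalue at least $|O|s/(4N)$, while its trace is $|O|s$. The projection onto the corresponding eigenspace lies in $\cS_2$, has rank at most $4N$, and annihilates the constants. This contradicts closedness.

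(c) The blocks meeting a class $B$ divide it into equal parts. Their number is the rank of the relation on $B\times B$, so it is 1 or greater than $\kappa$. A block that contains $B$ is the set of vertices related to $B$, and this is a union of classes.
\end{proof}

Applied to $I$, part (c) shows that a class of vertices has size 1 or at least $\kappa$.

For a closed system $\cS$ and $Y\subseteq V$, the \emph{rounding} $\rd_\cS(Y)$ is the union of the classes in which $Y$ has density greater than $1/2$. If $Y\in\cF$, then $\rd_\cS(Y)\in\cF$. To see this, apply (M) to a random member of the class of $Y$, using biregularity and Lemma~\ref{lem:closed}(b).

Let $A_\cS$ arise from $A$ by rounding each column. Thus $A_\cS(x,y)$ is the majority value of $A$ between the classes of $x$ and $y$. We call $x$ and $y$, equal or not, \emph{linked} if this value is 1. The graph $D_\cS$ joins distinct vertices $x,y$ whenever $A(x,y)\ne A_\cS(x,y)$. If $\{x\}$ is a class, then $A_\cS(x,\cdot)=A(x,\cdot)$, so $x$ is isolated in $D_\cS$.

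\subsection{Sets without links}

Here we use that an induced minor is excluded. Building a model from random paths is an idea of Korhonen and Lokshtanov~\cite{KL}.

\begin{lemma}\label{lem:sparse}
Let $\cS$ be closed. Let $U\subseteq V$ be a union of classes, none of size 1, such that $A_\cS$ vanishes on $U\times U$. Then no component of $G[U]$ is a union of classes.
\end{lemma}
\begin{proof}
Suppose $C$ is such a component, and measure distances in $G[C]$. Let $\delta\ge1$ be the least diameter of a class in $C$, attained by $B_0$. Put $\rho=\max(1,\lfloor\delta/5\rfloor)$. We claim that a ball of radius $\rho$ has density at most $2\eta$ in every class. For $\rho=1$ this holds because there are no links.

Otherwise let $R$ be the $0/1$ matrix of the relation ``distance at most $\rho$'' between two classes $B$ and $B'$, and suppose it has density $p>\eta$. Scale $RR^{\mathsf T}$ to a matrix $Q$ with row sums 1. It is positive semidefinite with trace $1/p$. On the orthogonal complement of the constants, let it have eigenvalues $\lambda_i$ and eigenprojections $P_i$ of rank $m_i$. Each $P_i$ lies in $\cS_2$. Hence $m_i>\kappa$ and $\lambda_i\le1/(p\kappa)$. Also $P_i$ has constant diagonal, so its entries have absolute value at most $m_i/|B|$. Therefore
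\[
|B|\,Q^2(x,x')\ \ge\ 1-\sum_i\lambda_i^2m_i\ \ge\ 1-\frac1{p^2\kappa}\ >\ 0
\]
for all $x,x'\in B$. So $B$ has diameter at most $4\rho<\delta$. This contradiction proves the claim.

Join two independent uniform vertices of $B_0$ by a uniformly random shortest path. Its $i$th vertex, if it exists, is uniform given its class, because numbers of shortest paths are functions in $\cS_2$. Mark the positions divisible by $\max(1,\lfloor\delta/10\rfloor)$. There are at most 21 of them. If two such paths touch, they have marked vertices at distance at most $\rho$. So two independent paths touch with probability at most $882\eta$.

Take $H\in\cH$ and subdivide every edge twice. Map the vertices of the resulting graph independently and uniformly to $B_0$, and its edges to random shortest paths. With positive probability, the images of disjoint edges or vertices never touch. For $a\in V(H)$, let $C_a$ consist of the image of $a$ and the paths of the edges at $a$. These sets are connected and do not touch each other. The path of the middle third of an edge $ab$ touches $C_a$ and $C_b$, but no other such set and no other middle path. It contains a subpath outside $C_a\cup C_b$ that joins a neighbor of $C_a$ to a neighbor of $C_b$. Adding these subpaths to one of their two sets gives a model of $H$ in $G$, a contradiction.
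\end{proof}

\subsection{Alternating rounding}

For the rest of this section, let $\cA$ and $\cB$ be closed systems and $\cC=\cA\cap\cB$. The convergence argument in the next proof is the usual one for majority dynamics~\cite{GO}.

\begin{lemma}\label{lem:alternate}
Starting from $Y_0\in\cF$ and applying $\rd_\cA$ and $\rd_\cB$ alternately, we reach $\rd_\cC(Y_0)$ after finitely many steps.
\end{lemma}
\begin{proof}
Let $Y_0,Y_1,\dots$ be the sequence. The set $Y_{j+1}$ is the unique union of classes of the relevant system that is closest to $Y_j$. For $j\ge2$, the set $Y_{j-1}$ is also such a union. So $|Y_j\sd Y_{j+1}|$ decreases strictly until $Y_{j+1}=Y_{j-1}$. We thus reach $Y,Y'\in\cF$ with $Y=\rd_\cA(Y')$ and $Y'=\rd_\cB(Y)$.

Suppose $s=|Y\sd Y'|>0$. Let $(Z,Z')$ be uniform in the $\cC$-class of $(Y,Y')$. We claim that for every vertex $y$,
\begin{equation}\label{eq:stable}
\Pr[y\in Z\sd Z'\mid Z]\le\eta\quad\text{and}\quad\Pr[y\in Z\sd Z'\mid Z']\le\eta.
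\end{equation}
The first probability depends only on the $\cC$-class of $(Z,y)$, so we may assume $Z=Y$. Let $U$ be the set of vertices $y'$ such that $(Y,y')$ is in the $\cC$-class of $(Y,y)$. The size of $U\cap(Y\sd Z')$ is the same for all possible $Z'$. By double counting, the probability equals the density of $Y\sd Y'$ in $U$. Since $Y$ is a union of $\cA$-classes, the element $Y$ of $\Omega$ forms an $\cA$-class by itself. So $U$ is a union of $\cA$-classes, and in each of them $Y\sd Y'$ has density at most $\eta$. The second inequality is symmetric.

Include each vertex in a set $S$ independently with probability $1/s$. As $|Z\sd Z'|=s$ always holds, we can fix $S$ so that $|S\cap(Z\sd Z')|=1$ with probability at least $(1-1/s)^{s-1}\ge1/3$. Apply Theorem~\ref{thm:haussler}(c) to the traces of $\cF$ on $S$. It assigns to every $Z\in\cF$ a set $T(Z)$ of at most $d$ vertices such that $S\cap(Z\sd Z')=\{y\}$ implies $y\in T(Z)\cup T(Z')$. By~\eqref{eq:stable} we get $1/3\le2d\eta$, a contradiction.

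So $Y=Y'$, and this set is a union of $\cC$-classes. Each step changes the density in a $\cC$-class by at most $\eta$, and all $Y_j$ are decided by $\cC$. Hence the density never crosses $1/2$, and $Y=\rd_\cC(Y_0)$.
\end{proof}

Let $M$ be $A$ or a partial equivalence in $\cC_2$. For words $w$ over the letters $\cA,\cB$ we define matrices $M_w$. The empty word gives $M$, and $M_{\cS w}$ arises from $M_w$ by applying $\rd_\cS$ to each column.

\begin{lemma}\label{lem:words}
The columns of $M_w$ are decided by $\cA$ and by $\cB$, and reversing $w$ transposes $M_w$. We have $A_w=A_\cC$ for all sufficiently long alternating words $w$. If $M$ is a partial equivalence and none of its blocks is a union of $\cC$-classes, then $M_w=0$ for all alternating words of length at least 2.
\end{lemma}
\begin{proof}
For a partial equivalence, Lemma~\ref{lem:closed}(c) shows that $M_w$ keeps exactly the blocks that are unions of classes of every system occurring in $w$. This gives the claims about it.

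Now take a matrix whose rows and columns lie in $\cF$. Rounding its columns preserves this property: for the columns we saw this above, and for the rows it follows from (M). The same holds for rounding its rows. Moreover, rounding columns in one system commutes with rounding rows in another. Indeed, on a product of two classes, either order gives a constant within $2\eta$ of the original density. For $A$ itself, rounding rows and rounding columns agree. By induction, $A_{w\cS}$ arises from $A_w$ by rounding rows, which gives the claim on transposes. The claim on long words is Lemma~\ref{lem:alternate}.
\end{proof}

\subsection{Amalgams along a tree}

Let $T$ be a tree whose vertices are properly colored with $\cA$ and $\cB$. For edges $e,f$, let $w(e,f)$ be the word read along the inner vertices of the path that starts with $e$ and ends with $f$. It is empty if $e=f$. An \emph{item} is a pair $(e,x)\in E(T)\times V$. One should picture a copy of $G$ on each edge, with the copies at a vertex placed independently over the system of that vertex. The next lemma finds any few items of this amalgam in $G$ itself.

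\begin{lemma}\label{lem:realize}
Let at most $r$ items $(e_i,x_i)$ be given, together with a list of at most $r$ matrices, each equal to $A$ or to a partial equivalence in $\cC_2$. For $\cS\in\{\cA,\cB\}$, let $E^\cS\in\cS_2$ be a partial equivalence none of whose blocks is a union of $\cS$-classes. Then there are vertices $z_i$ with the following properties.
\begin{enumerate}
\item[(a)] $M(z_i,z_j)=M_{w(e_i,e_j)}(x_i,x_j)$ for all $i,j$ and all $M$ in the list.
\item[(b)] For each edge, the tuple of its $z_i$ is in the $\cC$-class of the tuple of its $x_i$.
\item[(c)] Let two edges meet in a vertex colored $\cS$. Then their joint tuple of $z_i$ is in the $\cC$-class of a tuple $(\bar y,\bar y')$, where $\bar y$ and $\bar y'$ lie in the $\cS$-classes of the two tuples of $x_i$, and $E^\cS$ relates no entry of $\bar y$ to an entry of $\bar y'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Root $T$ at an edge. We move all items to the root without changing the right-hand sides in (a). Let $e$ be a deepest edge that carries items, let $e'$ be its parent, and let their common vertex have color $\cS$. Replace the tuple of vertices on $e$ by a uniformly random member of its $\cS$-class, and put it on $e'$. Relations within the tuple are unchanged.

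Consider a moved item $(e,x)$, which becomes $(e',x')$, and an item $(f,y)$ with $f\neq e$. Then $w(e,f)=\cS w$ for some $w$. If $w(e',f)=\cS w$, the value is unchanged, since the columns of $M_{\cS w}$ are constant on $\cS$-classes. Otherwise $w(e',f)=w$, and $M_w(x',y)=M_{\cS w}(x,y)$ with probability at least $1-\eta$ by Lemma~\ref{lem:words}. Transposition covers the pair in the other order. We also require that $E^\cS$ relates no moved vertex to a vertex already on $e'$. By Lemma~\ref{lem:closed}(c) this fails for each pair with probability at most $\eta$. So some choice meets all requirements.

In the end all items are on the root, which gives (a). Items on a common edge move together and keep their joint $\cC$-class, which gives (b). The original tuples of two edges meeting in a vertex colored $\cS$ first share an edge after each has been moved at most once, within its $\cS$-class. This gives (c).
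\end{proof}

\section{Intersections of closed systems}\label{sec:structure}

This section proves the structure theorem behind the algorithm.

\begin{theorem}\label{thm:structure}
Let $G\in\cK$ have at least two vertices, let $\cA$ and $\cB$ be closed systems on $G$, and let $\cC=\cA\cap\cB$. If $D_\cC$ is connected, then $A_\cC=A_\cA$ or $A_\cC=A_\cB$.
\end{theorem}

Suppose this fails. We construct a safe template, which contradicts Lemma~\ref{lem:shorten}. In this section, links refer to $\cC$. The \emph{row} of a vertex of $G$ is the set of vertices linked to it, and an edge of $G$ is \emph{real} if its ends are not linked. As $D_\cC$ is connected, no vertex forms a $\cC$-class by itself. By Lemma~\ref{lem:words} there is a largest length $J\ge1$ of an alternating word $w$ with $A_w\ne A_\cC$.

\subsection{The template}

Each layer will have one or two \emph{shadows} in $G$. Two layers are linked if they have linked shadows.

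\paragraph{The case $J\ge2$.} Choose an alternating word $w$ of length $J$ and vertices $x,y$ with $A_w(x,y)\ne A_\cC(x,y)$. The template $\Pi$ has star ends and two layers, with shadows $x$ and $y$.

\paragraph{The case $J=1$.} For $\cS\in\{\cA,\cB\}$, let $V_\cS$ be the set of vertices $x$ with $A_\cS(x,\cdot)\ne A_\cC(x,\cdot)$. It is a non-empty union of $\cS$-classes. By symmetry of the matrices, $A_\cS(x,y)=A_\cC(x,y)$ unless both $x$ and $y$ lie in $V_\cS$. Let $P=v_0\dots v_k$ be a shortest path in $D_\cC$ from $V_\cA$ to $V_\cB$. The \emph{height} of a vertex is its distance from $V_\cA$ in $D_\cC$, so $v_s$ has height $s$.

If a vertex forms an $\cA$-class by itself, then it and all its neighbors in $D_\cC$ lie in $V_\cA$. No vertex of $P$ is of this kind. For $k\ge1$ this follows from the minimality of $P$. For $k=0$ we would have $A_{\cA\cB}(v_0,\cdot)=A_\cB(v_0,\cdot)\ne A_\cC(v_0,\cdot)$, so $J\ge2$. The same holds for $\cB$.

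Call a vertex $x$ \emph{free} if there are a real edge $xq$ and a vertex $u$ linked to $q$ but not to $x$. The free vertices form a union of $\cC$-classes, and
\begin{equation}\label{eq:rows}
\text{the ends of a real edge between non-free vertices have equal rows.}
\end{equation}

We select a segment $v_i\dots v_j$ of $P$, starting with $i=0$ and $j=k$. As long as some $v_t$ with $i+6\le t\le j-6$ is free, with witnesses $q$ and $u$, we shrink the segment. If $q\ne v_{t-1}$, let the new $j$ be the least index such that $v_jq$ is a real edge and $v_j$ is not linked to $u$. Then $t-2\le j\le t$ and $q\notin\{v_0,\dots,v_j\}$. We call $(q,u)$ the \emph{right cap}, replacing any earlier one. If $q=v_{t-1}$, we symmetrically increase $i$ and obtain a \emph{left cap}.

If there is a cap in the end, then $j-i\ge4$. The vertex $q$ of a right cap has height at least $j-1$, so it is not in $V_\cA$. That of a left cap has height at most $i+1$ and is not in $V_\cB$. In particular these two vertices are distinct and non-adjacent in $D_\cC$.

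The template has layers with shadows $v_i,\dots,v_j$. Its left end is as follows, and its right end is defined symmetrically.
\begin{itemize}
\item If there is a left cap $(q,u)$, add a first layer with the two shadows $q$ and $u$. The end has type star. This layer is linked to itself but not to the next layer.
\item If there is no left cap and $A_\cA(v_0,v_0)\ne A_\cC(v_0,v_0)$, the end has type clique.
\item Otherwise choose $y$ with $A_\cA(v_0,y)\ne A_\cC(v_0,y)$ and add a first layer with shadow $y$. The end has type star.
\end{itemize}
The shadows of inner layers are not free. Finally, consider each maximal subpath $v_a\dots v_b$ of shadows of inner layers that has only real edges. If $b\ge a+3$, delete the layers of $v_{a+2},\dots,v_{b-1}$. We call the resulting edge between the layers of $v_{a+1}$ and $v_b$ \emph{virtual}. By~\eqref{eq:rows} it is a real edge of the template. This completes the definition of $\Pi$.

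\begin{lemma}
In both cases $\Pi$ is reduced.
\end{lemma}
\begin{proof}
The conditions on inner layers hold by~\eqref{eq:rows} and the last step. Suppose no layers are linked. Let $U$ be the union of the $\cC$-classes of all shadows, including those of deleted layers. Each of the latter has the row of a retained shadow, so $A_\cC$ vanishes on $U\times U$. Let $E$ be the partial equivalence whose blocks are the components of $G[U]$. By Lemma~\ref{lem:sparse}, no block is a union of $\cC$-classes.

If $J\ge2$, then $A_w(x,y)=1$ and $E_w=0$. Lemma~\ref{lem:realize} then gives adjacent vertices of $U$ in different blocks, which is absurd.

If $J=1$, there are no caps, and $P$ lies in one block. We have $A_\cA(v_0,y)=1$ for some $y\in U$, possibly $y=v_0$. So any two vertices in the $\cA$-class of $v_0$ have a common neighbor in $U$, and the block contains this class. Likewise it contains the $\cB$-class of $v_k$. By Lemma~\ref{lem:closed}(c) it is a union of $\cA$-classes and a union of $\cB$-classes. Hence it is a union of $\cC$-classes, a contradiction.
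\end{proof}

\subsection{From configurations to items}

To prove that $\Pi$ is safe, suppose the flip of a light configuration has a model of some $H\in\cH$. Choose it as in Observation~\ref{obs:model} and delete all other vertices. We represent the configuration by items on a colored forest, with at most $2c$ items on each tree.

Let $J\ge2$. For each vertex $a$ of the configuration take a tree vertex $t_a$ with a pendant edge $e_a$. The item for $a$ consists of $e_a$ and the shadow of $a$. For each edge $ab$, with $a$ in the first layer, join $t_a$ to $t_b$ by a path whose vertices spell $w$. The word between $e_a$ and $e_b$ is then $w$. For non-adjacent vertices of a component, the word has length at least $2J-1>J$.

Let $J=1$. Each component lies in some $D(\Pi,T)$. Color the left vertices of $T$ with $\cA$ and the right vertices with $\cB$. On a side with a cap, split every vertex of $T$ into leaves. Vertices of the configuration are represented as follows.
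\begin{itemize}
\item A vertex with shadow $v_s$ on the leg $e$ becomes the item $(e,v_s)$.
\item A star center with a single shadow $y$ becomes an item $(f,y)$, where $f$ is a new pendant edge at the corresponding vertex of $T$.
\item A star center belonging to a cap $(q,u)$ becomes a set of items. The set contains $(e,q)$ for every leg $e$ on which the center has a neighbor in the configuration. It also contains items for $q$ and for $u$ on two new one-edge trees.
\end{itemize}

Define the \emph{item graph} as follows. Items $(e,x)$ and $(f,y)$ are adjacent according to $A_{w(e,f)}(x,y)$ if they lie on the same tree, and according to $A_\cC(x,y)$ otherwise. In addition we include the virtual edges of the configuration.

\begin{lemma}\label{lem:items}
Contracting the sets that represent cap centers turns the item graph into the flip of the configuration. Moreover, $I_{w(e,f)}(x,y)=0$ for distinct items on the same tree.
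\end{lemma}
\begin{proof}
Words longer than $J$ give $A_\cC$, and words of length at least 2 give $I_w=0$. This settles the case $J\ge2$.

Let $J=1$, and first disregard caps. On a single edge, the items deviate from $A_\cC$ exactly along the induced path $P$ of $D_\cC$. For two edges meeting in a vertex colored $\cA$, a deviation requires both vertices to lie in $V_\cA$. So it occurs exactly between the copies of $v_0$ at a clique end, or between $y$ and the copies of $v_0$ at a star end. The same holds for $\cB$.

The set representing a cap center is connected through its item for $u$. Its two items on separate trees make it adjacent to everything in a layer linked to the cap layer. Its items $(e,q)$ deviate from $A_\cC$ only on the edge $e$, because $q$ is outside $V_\cS$ for the system $\cS$ of the opposite end. On $e$, the only item that is adjacent to $(e,q)$ and is not in a layer linked to the cap layer is the end of the segment. This follows from the choice of $i$ and $j$.

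Finally, $I_\cS(x,y)=1$ requires that $x=y$ forms an $\cS$-class by itself. This does not happen for the vertices of $P$ or for the vertices $q$.
\end{proof}

So the item graph has a model of $H$. Call an item \emph{outer} if it comes from an outer vertex, and \emph{inner} otherwise. By Lemma~\ref{lem:paths}, three quantities are bounded in terms of $h$: the number of outer items, the number of inner items with any given row, and the number of needed edges at an item. Here the needed edges include a spanning tree of each set representing a cap center.

\subsection{Transferring the model to $G$}

We now map the items into $G$. The virtual edges will be replaced by paths, for which we must leave room. Consider a virtual edge coming from $v_a\dots v_b$, and suppose its ends are mapped to $z$ and $z'$. Its \emph{interior} is the set of internal vertices of all paths of length $b-a-1$ from $z$ to $z'$ that use only real edges and non-free vertices. The existence of such a path, and the membership of a vertex in the interior, are relations of the system $\cC$.

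We call the map \emph{clean} if no interior contains, or has a real edge to, a vertex of another interior or the image of an item other than its own two ends.

Let $\tau$ be the row of $v_a$, and let $W_\tau$ be the set of vertices outside $\tau$ whose rows are contained in $\tau$. Then $A_\cC$ vanishes on $W_\tau\times W_\tau$. The set $W_\tau$ contains the non-free vertices with row $\tau$ and all their neighbors along real edges. Let $E_\tau$ be the partial equivalence given by the components of $G[W_\tau]$. By Lemma~\ref{lem:sparse}, none of its blocks is a union of $\cC$-classes. By~\eqref{eq:rows} we have the following.
\begin{itemize}
\item[($*$)] If an image, or the interior of a virtual edge with first end at that image, violates cleanness with the interior considered above, then that image is $E_\tau$-related to $z$.
\end{itemize}

\begin{lemma}\label{lem:onetree}
The items of each tree have a clean injective map into $G$ that preserves $\cC$-classes. It preserves adjacency and non-adjacency apart from the virtual edges, and the ends of each virtual edge are joined by a path as above.
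\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:realize} with the matrices $A$, $I$ and the $E_\tau$ of the virtual edges on the tree. If there are no virtual edges, take $E^\cA=E^\cB=0$, and we are done. Otherwise let the blocks of $E^\cS$ be the components of the graph of real edges on the non-free vertices outside $V_\cS$, omitting isolated vertices. Each block is a component of a set without links in $\cS$, namely of the non-free vertices outside $V_\cS$ that have one fixed row. No vertex outside $V_\cS$ forms an $\cS$-class by itself. So by Lemma~\ref{lem:sparse} no block is a union of $\cS$-classes, as required.

Everything except cleanness follows from (a), (b) and Lemma~\ref{lem:items}. Consider a virtual edge from $v_a\dots v_b$ on the tree edge $e$, and an item or virtual edge on a tree edge $f$.

If $f=e$, then by (b) we may check cleanness on $P$ itself. The interior has heights in $[a+2,b-1]$. All other interiors, and all items on $e$ except the two ends, have heights outside $[a+1,b]$. So there is no conflict.

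If $e$ and $f$ meet in a vertex colored $\cA$, then we may check cleanness on the tuple given by (c). Heights are constant on $\cA$-classes. So a conflict can only involve the copies of $v_{a+1}$ and $v_b$ on $f$ or the interior between them. These lie in a different block of $E^\cA$, so there is again no conflict. For $\cB$ use the distance from $V_\cB$ in place of the height.

In the remaining case $w(e,f)$ has length at least 2. Then $E_\tau$ does not relate the images, by (a) and Lemma~\ref{lem:words}, and ($*$) applies.
\end{proof}

\begin{Proof}[of Theorem~\ref{thm:structure}]
We place the trees one at a time, beginning with those that carry an outer item. Call the items on these trees \emph{early}. Their number is bounded in terms of $h$. For each tree we take the tuple from Lemma~\ref{lem:onetree} and replace it by a uniformly random member of its $\cC$-class.

Consider a new image $z$ and an image $z'$ placed before. Suppose that $z'$ is early, or has the row of $z$, or is joined to $z$ by a needed edge. Then we require that
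\begin{itemize}
\item $z\ne z'$ and $A(z,z')=A_\cC(z,z')$, and
\item $E_\tau(z,z')=0$ if one of them is an end of a virtual edge and has row $\tau$.
\end{itemize}
The number of requirements for a tree is bounded in terms of $h$. Each fails with probability at most $\eta$ by Lemma~\ref{lem:closed}. So all of them can be met.

Every other pair on different trees consists of inner items with different rows. Their images and the associated interiors consist of non-free vertices with different rows. So they are disjoint, and by~\eqref{eq:rows} no real edge joins them. Together with ($*$), this shows that the whole map is injective and clean. It preserves the needed edges other than virtual ones. It also keeps enemies non-adjacent, since enemies on different trees are not linked.

For each virtual edge, choose one of its paths and add the internal vertices to the branch set of its first end $z$. They have the same row as $z$. Both edges of the template at the layer of $z$ are real, so no enemy of $z$ is linked to $z$. The other end of the virtual edge is not an enemy of $z$. By cleanness, the added vertices are new and have no neighbor among the enemies of $z$, including added ones. We obtain a model of $H$ in $G$, which is impossible.

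Hence $\Pi$ is safe. By Lemma~\ref{lem:shorten}, $\cK$ contains a template family, contrary to our assumption.\qed
\end{Proof}

\section{The tractable cases}\label{sec:algorithm}

We now give the algorithm. It computes an isomorphism-invariant decomposition of each input graph and compares the two decompositions from the leaves upwards.

\subsection{The decomposition}

For a system $\cS$ and a class $B\subseteq V$, the matrices of $\cS_2$ supported on $B\times B$ form a semisimple algebra, since they are closed under conjugate transposition. One of its primitive central idempotents is constant. Call any other one \emph{small} if its rank is at most $\kappa^2$. These idempotents are Hermitian matrices with algebraic entries, and they can be computed exactly in polynomial time~\cite{FR}.

Given a partition $\pi$ of $V$, run the Weisfeiler--Leman algorithm. For all small idempotents $e$ simultaneously, split the class of $e$ according to the distinct columns of $e$. Repeat both steps, starting from the new partition of $V$, until there is no small idempotent. A small idempotent is non-zero and annihilates the constants, so its columns are not all equal. Hence there are at most $|V|$ rounds. We write $\cl(\pi)$ for the final system.

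\begin{lemma}
The system $\cl(\pi)$ is closed.
\end{lemma}
\begin{proof}
Suppose $M$ is non-constant on $B\times B$ and has rank at most $\kappa$. Then $eM\ne0$ for some non-constant primitive central idempotent $e$. The ideal of $e$ is a full algebra of $a\times a$ matrices, and its image in $\mathbb C^B$ is a sum of $b$ copies of $\mathbb C^a$. Non-zero elements of the ideal have rank at least $b$, so $b\le\kappa$. A matrix of the algebra is determined by any one of its columns, so $a^2\le ab$. Thus $e$ has rank $ab\le\kappa^2$ and is small, a contradiction.
\end{proof}

A \emph{node} of the decomposition of $G$ is a pair $(Z,\pi)$, where $Z\subseteq V(G)$ and $\pi$ is a partition of $Z$. The root has $Z=V(G)$ and a single part. Nodes with $|Z|=1$ are leaves. At any other node we work in $G[Z]\in\cK$ and compute $\cS=\cl(\pi)$.
\begin{itemize}
\item If $D_\cS$ is disconnected, put $\cS^+=\cS$.
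\item Otherwise, for each $v\in Z$, let $\cS^v$ be the closure of the vertex partition of $\cS$ with $v$ split off as a part of its own. Put $\cS^+=\bigcap_{v\in Z}\cS^v$.
\end{itemize}
Let $\pi^+$ be the vertex partition of $\cS^+$. It refines $\pi$. The children of the node are the pairs $(Y,\pi^+|_Y)$, where $Y$ is a component of $D_{\cS^+}$.

\begin{lemma}
The decomposition has depth at most $2|V(G)|$ and can be computed in polynomial time.
\end{lemma}
\begin{proof}
Suppose $D_\cS$ is connected. Every $v$ has a neighbor in $D_\cS$ and is isolated in $D_{\cS^v}$, so $A_{\cS^v}\ne A_\cS$. Now let $\cA$ and $\cB$ be closed systems with $A_\cA\ne A_\cS$ and $A_\cB\ne A_\cS$. If $A_{\cA\cap\cB}=A_\cS$, then $D_{\cA\cap\cB}=D_\cS$ is connected, contrary to Theorem~\ref{thm:structure}. By induction, $A_{\cS^+}\ne A_\cS$, so $\pi^+$ is strictly finer than $\pi$.

Thus each child has fewer vertices than its parent or a finer partition, and $2|Z|-|\pi|$ decreases. Nodes of equal depth are disjoint, so there are polynomially many.
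\end{proof}

\subsection{Controlling the partitions}

Fix input graphs $G,G'\in\cK$, and fix $t$ such that the finite subgroups of $\mathrm{GL}_{\kappa^2}(\mathbb C)$ are $t$-bounded. A \emph{pointed input} is one of the two graphs with a distinguished vertex $v$. Suppose a set $X$ is constructed from each pointed input in an isomorphism-invariant way. We say $X$ is \emph{controlled} if, for any two pointed inputs, we can compute a $t$-bounded coset that contains all bijections between their sets induced by isomorphisms. The disjoint union of two controlled sets is controlled. We use two further rules.
\begin{itemize}
\item[(C1)] If $X$ is controlled, then so is an invariantly constructed set of functions from $X^j$ to a fixed set of labels, where $j\le r+1$. To see this, apply Lemma~\ref{lem:transport} with trivial $\Theta$ to the action on $X^j$, and take the induced action on the functions.
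\item[(C2)] Let $X$ be controlled, and let each $x\in X$ carry a structure $U_x$. Suppose that the isomorphisms between any two such structures can be listed and that their automorphism groups are $t$-bounded. Then the disjoint union of the $U_x$ is controlled. To see this, restrict the coset to the maps that preserve isomorphism types, and lift them in all possible ways.
\end{itemize}

\begin{lemma}\label{lem:control}
For each depth, the partition $\pi^+$ of the node of that depth containing $v$ is controlled. The cosets can be computed in polynomial time.
\end{lemma}
\begin{proof}
The partition at the root is trivially controlled. We follow the computation step by step, returning the empty coset if it takes different courses for the two pointed inputs.

The Weisfeiler--Leman algorithm preserves control by (C1). An initial color of an $r$-tuple is described by a function on the current parts. This function records the isomorphism type of the tuple and the positions lying in each part. A new color is described by a function on $(r+1)$-tuples of old colors. It records the old color and how often each $r$-tuple of colors arises by substituting one element into the $r$ positions. Splitting off $v$, coarsening a partition, and restricting it to the child containing $v$ are also instances of (C1).

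A small idempotent is a function on the classes of pairs, so the set of small idempotents is controlled. For each of them let $U_e$ be its set of distinct columns, with their inner products. These vectors span a space of dimension at most $\kappa^2$. An isomorphism between two such sets is determined by the images of a basis. So the isomorphisms can be listed, and each automorphism group is a finite linear group of dimension at most $\kappa^2$. By (C2), the union of the $U_e$ is controlled. Each part after the splitting is described by its old class and its columns, so (C1) applies again.

Finally, $\pi^+$ is either the vertex partition of $\cS$ or a coarsening of that of $\cS^v$. So only the distinguished vertex $v$ is ever split off. There are polynomially many steps, and each takes polynomial time.
\end{proof}

\subsection{Comparing the decompositions}

For any two nodes $(Z,\pi)$ and $(Z',\pi')$ of equal depth, from either decomposition, we compute a set $\Gamma(Z,Z')$ of bijections $\pi\to\pi'$. These sets will be closed under composition and inversion and will have two properties.
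\begin{itemize}
\item[(i)] Every member is induced by an isomorphism between the subgraphs on $Z$ and $Z'$.
\item[(ii)] Every isomorphism between input graphs that maps $Z$ to $Z'$ induces a member.
\end{itemize}
In (ii) we include automorphisms. For two leaves we take the unique bijection, and for a leaf and a non-leaf the empty set.

Suppose the sets are known at the next depth. Call two nodes there equivalent if their set is non-empty, and choose a representative $Y_0$ of each equivalence class. Let $L$ consist of the parts of all representatives and a symbol $\bot$. Let $\Theta$ be the direct product of the groups $\Gamma(Y_0,Y_0)$, acting on $L$. A child $Y$ of $Z$ defines a $\Theta$-orbit of functions $\pi^+\to L$. To obtain it, apply a member of $\Gamma(Y,Y_0)$ to the parts that meet $Y$, and send the other parts to $\bot$.

For every $v\in Z$ and $v'\in Z'$, take the coset given by Lemma~\ref{lem:control}. Using Lemma~\ref{lem:transport} and string isomorphism, restrict it to the bijections that
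\begin{itemize}
\item induce a bijection $\pi\to\pi'$,
\item preserve the links of $\cS^+$ between parts, and
\item carry the multiset of orbits of the children of $Z$ to that of $Z'$.
\end{itemize}
Pass to the induced bijections $\pi\to\pi'$, and close the results for all pairs of nodes under composition and inversion. Standard group computations do this in polynomial time.

Property (ii) holds because the construction is invariant. For (i), consider a bijection that meets the three conditions. It matches the children of $Z$ with those of $Z'$, and by induction it is induced on each child by an isomorphism. Vertices in different children are adjacent exactly if their parts are linked. So the union of these isomorphisms is an isomorphism, and it induces the given bijection. Compositions and inverses inherit (i).

\begin{Proof}[of Theorem~\ref{thm:main}]
If $\cK$ contains a template family, the problem is GI-complete by Lemma~\ref{lem:hard}. Otherwise the procedure above runs in polynomial time. By (i) and (ii), the input graphs are isomorphic exactly if the set computed for the two roots is non-empty.\qed
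\end{Proof}

\end{document}
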